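\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\title[The sharp John-Nirenberg inequality for BMOA]{The maximum principle and the sharp John-Nirenberg inequality for BMOA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{John-Nirenberg, BMO, BMOA, Garsia norm, sharp constants}
\subjclass[2020]{30H35, 30H10, 42B35}

\begin{document}

\begin{abstract}
We find the best possible bound in the strong John-Nirenberg inequality for BMOA with the Garsia norm, for every exponent, along with the sharp $L^p$ inequalities for all $p>0$. We also find the best constants comparing $L^p$ and $L^1$ mean oscillation on an interval. The best constants comparing the Garsia norm with its $L^1$ counterpart are not determined, but we improve the known upper bounds and give lower bounds. In the real case the two differ by about three percent.
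\end{abstract}

\maketitle

\section{Introduction}

The John-Nirenberg inequality \cite{JN} says that a function of bounded mean oscillation is exponentially integrable. One consequence is that BMO carries many equivalent norms. On an interval $I_0$ the classical choice is
\[
\|f\|_*=\sup_{I\subset I_0}\frac1{|I|}\int_I|f-f_I|,
\]
where $f_I$ is the average of $f$ over the subinterval $I$. On the unit circle $\T$ one gets M\"obius invariant norms from the Poisson kernel $P_z(\zeta)=\frac{1-|z|^2}{2\pi|1-\bar z\zeta|^2}$:
\[
\|f\|_{BMO_p}^p=\sup_{z\in\D}\int_\T|f-f(z)|^pP_z\,ds .
\]
Here $ds$ is arc length and $f(z)$ is the harmonic extension of $f$. The case $p=2$ is the Garsia norm, and $BMOA$ consists of the functions in $H^2$ for which it is finite. Background can be found in \cite{Gar}, Chapter 6.

Using Uchiyama's lemma, Knese \cite{Kn} proved that for $F\in BMOA$ with $\|F\|_{BMO_2}\le1$
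\begin{equation}\label{knese}
\int_\T e^{\epsilon|F-F(z)|}P_z\,ds<\frac{3}{(1-\epsilon\sqrt e/2)^{3/2}},\qquad 0<\epsilon<\frac2{\sqrt e}.
\end{equation}
Let $C_A$ and $C_R$ be the best constants in $\|f\|_{BMO_2}\le C\|f\|_{BMO_1}$ for analytic and for real $f$, respectively. He also proved $C_A\le2\sqrt e$ and $C_R\le21$. (His duality estimate, which we do not discuss, has been put in sharp form in \cite{GO}.)

Better bounds follow from the Bellman function theory of real functions on an interval with the quadratic norm. There Slavin and Vasyunin found the sharp one-sided exponential inequality \cite{SV11} and the sharp $L^p$ inequalities \cite{SV12}, and Dobronravov \cite{Do} found the sharp two-sided exponential inequality. Slavin and Zatitskii \cite{SlZ} showed that such estimates remain true for Poisson averages. This gives $C_R\le2$. Applied to the functions $\mathrm{Re}(e^{i\theta}F)$, whose Garsia norm is $\|F\|_{BMO_2}/\sqrt2$, it gives $C_A\le4\sqrt2/\pi\approx1.80$ and a finite bound in \eqref{knese} for $\epsilon<\sqrt2$. It does not say what is optimal for analytic functions. For the norm $\|\cdot\|_*$, the weak John-Nirenberg inequality was made sharp by Korenovskii \cite{Ko} and Lerner \cite{Le}. Whether the constant $2$ comparing the quadratic norm with $\|\cdot\|_*$ is sharp was left open in \cite{SV12}.

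In this paper we compute the exact supremum of the left side of \eqref{knese} for every $\epsilon$. We also lower the bounds on $C_A$ and $C_R$, and we show that the best constant on an interval is $1.681\ldots$ rather than $2$. Our upper bounds on the circle come from two short applications of the maximum principle.

Several ideas are borrowed. The analytic examples are Hardy martingales \cite{Ga} stopped by a rule of Az\'ema-Yor type \cite{AY}, and their geometry is that of the tangent constructions in \cite{SV12,IOSVZ}. We move them to the circle by a lacunary substitution, as in Bourgain \cite{Bo}. Stolyarov and Zatitskiy \cite{StZ} earlier built nearly extremal BMO functions from martingales for norms defined by arcs. Our treatment of real BMO refines the rising sun iteration of \cite{Ko,Le}. In particular, the quantities $(k/a)^k$ of Section \ref{sec:real} occur in \cite{Le} as bounds for the distribution function.

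\section{Main Results}

The constants for $BMOA$ are expressed through two functions of $x>0$,
\[
r(x)=\frac1{\sqrt{1+(x-1)e^x}},\qquad Q(x)=\exp\Big(-\int_x^\infty r(t)^2\,dt\Big).
\]
The function $r$ decreases from $\infty$ to $0$, and $r(1)=1$.

\begin{theorem}\label{JN}
Let $F\in BMOA$ with $\|F\|_{BMO_2}\le1$. For $0<\epsilon<\sqrt2$ and $z\in\D$,
\[
\int_\T e^{\epsilon|F-F(z)|}P_z\,ds\le J(\epsilon),
\]
where
\[
J(\epsilon)=\max_{x\ge1}\left(e^{\epsilon r(x)}+\frac{\epsilon(1-r(x)^2)}{2Q(x)}\int_0^xr(t)e^{\epsilon r(t)}Q(t)\,dt\right).
\]
For each $\epsilon$ this bound is best possible. Moreover, there is $F\in BMOA$ with $\|F\|_{BMO_2}=1$ and $e^{\sqrt2|F|}\notin L^1(\T)$.
\end{theorem}

We will see that $J(\epsilon)=e^\epsilon$ up to a threshold $\epsilon_0\approx0.57$, and that $J(\epsilon)$ is comparable to $(\sqrt2-\epsilon)^{-4/3}$ as $\epsilon\nearrow\sqrt2$. (All decimals in this paper are numerical evaluations of explicit formulas. No proof depends on them.)

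\begin{theorem}\label{Lp}
Let $\gamma_p=\frac{p^2}4\int_0^\infty x\,r(x)^pQ(x)\,dx$. If $F\in BMOA$ is nonconstant and $p\ge2$, then
\[
\int_\T|F-F(z)|^pP_z\,ds\le\gamma_p\|F\|_{BMO_2}^{p-2}\int_\T|F-F(z)|^2P_z\,ds .
\]
For $0<p\le2$ the reverse inequality holds. The constant $\gamma_p$ is best possible for every $p$, and for $p\ge2$ so is the constant in $\|F\|_{BMO_p}\le\gamma_p^{1/p}\|F\|_{BMO_2}$. Furthermore,
\[
\frac4\pi\le C_A\le\frac1{\gamma_1}\approx1.55 .
\]
\end{theorem}

For real functions, put $t_0=1/2$ and $t_k=(k/(k+1))^{k(k+1)}$ for $k\ge1$. Define $\varphi$ on $(0,1)$ by
\[
\varphi(t)=(k-1)t^{-1/k}\quad(t_k<t\le t_{k-1}),\qquad\varphi(1-t)=-\varphi(t).
\]
This one function dominates all the others.

\begin{theorem}\label{real}
Let $\Phi:\R\to[0,\infty)$ be convex. If $u\in L^1(\T)$ is real and $\|u\|_{BMO_1}\le2$, then
\[
\int_\T\Phi(u-u(z))P_z\,ds\le\int_0^1\Phi(\varphi)\,dt .
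\]
If $u$ is a real function on an interval $I$ with $\|u\|_*\le2$, the same bound holds for $\frac1{|I|}\int_I\Phi(u-u_I)$. In this case it is attained, because $\|\varphi\|_*=2$.
\end{theorem}

So on an interval, for every $p\ge1$, the sharp comparison is
\[
\sup_I\Big(\frac1{|I|}\int_I|u-u_I|^p\Big)^{1/p}\le\tfrac12\|\varphi\|_{L^p}\|u\|_* .
\]
For $p=2$ the constant is $\sqrt{S/2}$, where $S=\int_0^{1/4}\varphi^2\,dt\approx5.654$.

\begin{theorem}\label{CR}
$\sqrt{S-3}\le C_R\le\sqrt{S/2}$.
\end{theorem}

These two bounds are approximately $1.629$ and $1.681$. We have not been able to find the exact values of $C_A$ and $C_R$.

\section{Definitions and an extremal distribution}\label{sec:def}

Let $m=ds/2\pi$. By M\"obius invariance it is enough to prove our estimates at $z=0$ for functions vanishing there, and we write $\E$ for the integral against $m$ (or against whichever probability measure is in use). A dilate $f(\rho\zeta)$, $\rho<1$, is an average of rotations of $f$, so dilation does not increase $\|f\|_{BMO_p}$ for $p\ge1$. By Fatou's lemma and the norm convergence of dilates, we may therefore prove the estimates for functions continuous on $\cD$.

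Put $h(x)=x-1+e^{-x}$, so that $h+h'=x$, and
\[
a=\frac1{h(x)},\qquad b=\frac{e^{-x}}{h(x)}=r(x)^2 .
\]
Both decrease from $\infty$ to $0$, so each of $x,a,b$ determines the other two. We write $b=B(a)$. Directly from the definitions,
\begin{equation}\label{ab}
a\log\frac ab=1+a-b=\frac xh,\qquad a-b=\frac{h'}h,\qquad\frac{db}{dx}=-\frac{xb}h .
\end{equation}

To an integrable random variable $Y\ge0$ we attach the functions
\[
T(b)=\mathbb P(Y>b),\qquad N(b)=\E\log^+\frac Yb,\qquad L(b)=\int_b^\infty N(y)\,dy .
\]
Fubini's theorem gives
\begin{equation}\label{fubini}
\E(Y-b)_+=L(b)+bN(b),\qquad\E Y^q=q^2\int_0^\infty y^{q-1}N(y)\,dy\quad(q>0).
\end{equation}
In particular $L(0)=\E Y$.

\begin{lemma}\label{model}
There is a random variable $Y_*>0$ with $\E Y_*=1$ whose functions, at $b=r(x)^2$, are
\[
T_*=hQ/x,\qquad N_*=hQ,\qquad L_*=h'Q,\qquad\int_b^\infty T_*\,dy=Q .
\]
It satisfies $L_*=(a-b)N_*$, and $T_*(r^2)$ is comparable to $r^{1/3}e^{-\sqrt2r}$ as $r\to\infty$.
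\end{lemma}

\begin{proof}
Take the first three formulas as definitions. Differentiating in $x$ gives $Q'=bQ$, $(hQ)'=Q$ and $(h'Q)'=xbQ$. By \eqref{ab},
\[
\frac{dQ}{db}=-T_*,\qquad b\frac{dN_*}{db}=-T_*,\qquad\frac{dL_*}{db}=-N_*,
\]
and also
\begin{equation}\label{dlog}
d\log T_*=\frac{h'}{xh}\,dx=-\frac{d\log a}{\log(a/b)} .
\end{equation}
So $T_*$ decreases in $b$. As $b\to0$, both $T_*$ and $Q$ tend to $1$. As $x\to0$ we have $b=2x^{-2}-\frac43x^{-1}+O(1)$. Hence $\sqrt2r=2/x+O(1)$, and $Q$ is comparable to $x^{-4/3}e^{-2/x}$. This gives the decay of $T_*$ and shows that all four functions vanish at $b=\infty$. Thus $T_*$ is a tail function, and integrating the three derivatives identifies the rest.
\end{proof}

\section{Two applications of the maximum principle}

The first lemma contains all the information about $BMOA$ that we need.

\begin{lemma}\label{key}
Let $\|F\|_{BMO_2}\le1$, $F(0)=0$, and $Y=|F|^2$ on $(\T,m)$. If $b=B(a)$, then
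\begin{equation}\label{keyineq}
\E(Y-b)_+\le a\,\E\log^+(Y/b).
\end{equation}
Consequently $L/L_*$ is nonincreasing, and $L\le(\E Y)L_*$.
\end{lemma}

\begin{proof}
Replacing $F$ by $\rho F(\rho\zeta)$, we may assume that $F\not\equiv0$ is analytic near $\cD$ and has norm less than $1$. If $U$ is the Poisson integral of $|F|^2$, then $U<|F|^2+1$ on $\cD$. The function
\[
v=U-b-a\log(|F|^2/b)
\]
is superharmonic, and by \eqref{ab} it is negative wherever $|F|^2=a$. Define
\[
w=\begin{cases}v&\text{where }|F|^2\ge a,\\ \min(v,0)&\text{where }|F|^2<a.\end{cases}
\]
The two formulas agree near the set $|F|^2=a$, so $w$ is superharmonic in $\D$ and continuous on $\cD$. Since $v(0)=+\infty$, we get $\E w\le w(0)=0$.

On $\T$ we have $v=g(Y)$, where $g(y)=y-b-a\log(y/b)$ decreases on $(0,a]$ and vanishes at $b$. Hence $w=g(Y)\chi_{\{Y>b\}}$ on $\T$, and \eqref{keyineq} follows.

By \eqref{fubini}, inequality \eqref{keyineq} says $L\le(a-b)N$. Therefore
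\[
(L/L_*)'=N_*\big(L-(a-b)N\big)/L_*^2\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{keyreal}
Let $u$ be real with $\E u=0$. Suppose either that $u$ is defined on $\T$ with $\|u\|_{BMO_1}\le2$, or that it is defined on an interval $I$, with normalized length, and $\|u\|_*\le2$. Then $D(a)=\E(u-a)_+$ satisfies
\[
D(0)\le1,\qquad(a-b)D(a)\le D(b)\quad\text{for all }0\le b<a .
\]
\end{lemma}

\begin{proof}
The positive part of a function of mean zero carries half of its $L^1$ norm, so $D(0)\le1$.

On $\T$, assume that $u$ is continuous and let $U_a$ be the Poisson integral of $(u-a)_+$. Consider $U_b-(a-b)U_a$ on the open set $\{z\in\D:u(z)<a\}$, which contains $0$. At boundary points on $\T$ we have $U_a=0$. At boundary points in $\D$ we have $u=a$, so $U_a\le1$ and $U_b\ge a-b$. The function is thus nonnegative on the boundary, and hence at $0$.

On $I$, use the rising sun lemma \cite{Kl}: since $u_I\le a$, there are disjoint subintervals $I_j$ with $u_{I_j}=a$, outside which $u\le a$ almost everywhere. With $\sigma=\sum|I_j|/|I|$ we get $D(a)\le\sigma$ and $D(b)\ge(a-b)\sigma$.
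\end{proof}

\section{Examples from the torus}

We build our examples on $\T^n$. Call a measure on $\T^n$ a \emph{state} at the $k$th coordinate if it has the form
\[
\nu=\delta_{w_1}\times\dots\times\delta_{w_{k-1}}\times P_{w_k}ds\times m\times\dots\times m,
\]
with $w_1,\dots,w_{k-1}\in\T$ and $w_k\in\D$. For a bounded Borel function $G$ on $\T^n$ let
\[
[G]_p=\sup_\nu\Big\|G-\int G\,d\nu\Big\|_{L^p(\nu)},
\]
the supremum being over all states. Call $G$ \emph{analytic} if $\widehat G(\alpha)=0$ whenever the last nonzero entry of $\alpha\in\mathbb Z^n$ is negative. This holds if $G$ is a sum of bounded terms $g_k(\zeta_1,\dots,\zeta_k)$, each of which is in $H^\infty$ with mean zero as a function of $\zeta_k$.

\begin{lemma}\label{transfer}
Let $1\le p<\infty$ and $\E G=0$. There are uniformly bounded trigonometric polynomials $f_j$ on $\T$ with $f_j(0)=0$ such that
\[
\limsup\|f_j\|_{BMO_p}\le[G]_p
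\]
and $(\zeta,f_j(\zeta))$ converges in distribution to $(\zeta_1,G)$. They are real if $G$ is real and analytic if $G$ is analytic.
\end{lemma}

\begin{proof}
Rotations of $\T^n$ permute the states, so taking Fej\'er means does not increase $[G]_p$. By a diagonal argument we may assume that $G$ is a trigonometric polynomial. Put
\[
\pi_j(\zeta)=(\zeta,\zeta^j,\dots,\zeta^{j^{n-1}}),\qquad f_j=G\circ\pi_j .
\]
If $\alpha_l$ is the last nonzero entry of $\alpha$, then for large $j$ the frequency $d=\sum\alpha_ij^{i-1}$ has the sign of $\alpha_l$, and $|d|\ge j^{l-1}/2$. So for large $j$ we have $f_j(0)=0$, and $f_j$ is analytic if $G$ is.

Let $z_j\in\D$ be arbitrary, and consider any subsequence along which $z_j^{j^{i-1}}\to w_i\in\cD$ for each $i$. If $|w_i|<1$, then $w_{i+1}=0$. Hence the product $\nu$ of the harmonic measures of $w_1,\dots,w_n$ is a state or a point mass.

We claim that the image of $P_{z_j}ds$ under $\pi_j$ tends weakly to $\nu$. It suffices to test monomials with $\alpha_l>0$, whose integral is $z_j^d$. If $w_1,\dots,w_{l-1}\in\T$, this tends to $\prod_{i\le l}w_i^{\alpha_i}$. Otherwise $w_l=0$, and $|z_j|^d\le|z_j|^{j^{l-1}/2}\to0$. In both cases the limit is the integral against $\nu$.

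Since $G$ is continuous, the $L^p$ oscillation of $f_j$ at $z_j$ tends along the subsequence to that of $G$ under $\nu$. This proves the norm estimate. The choice $z_j=0$ gives the convergence in distribution.
\end{proof}

For $0<\beta<1$, let $Y_\beta$ be a random variable with
\[
\mathbb P(Y_\beta>y)=\begin{cases}1,&y<\beta,\\ c\,T_*(y),&y\ge\beta,\end{cases}
\qquad c=\frac{1-\beta}{\int_\beta^\infty T_*\,dy}.
\]
If $\beta=B(a_0)$, then \eqref{ab} and Lemma \ref{model} give
\begin{equation}\label{atom}
c\,T_*(\beta)=\frac{1-\beta}{a_0+1-\beta}<1,
\end{equation}
so the definition makes sense. Note that $\E Y_\beta=1$.

\begin{lemma}\label{example}
There are analytic polynomials $F_j$ with $F_j(0)=0$ and $\|F_j\|_{BMO_2}<1$ such that $|F_j|^2\to Y_\beta$ in distribution.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and put $\eta=\lambda/n$, $a_k=a_0e^{k\eta}$. For $0\le k<n$, the function
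\[
\ell_k(y)=a_k+1+a_k\frac{e^\eta-1}\eta\log\frac y{a_k}
\]
is affine in $\log y$ and equals $y+1$ at $a_k$ and $a_{k+1}$. Let $b_k$ be the solution of $\ell_k(y)=y$ in $(0,a_k)$. As $n\to\infty$, uniformly in $k$,
\begin{equation}\label{secant}
b_k-B(a_k)\to0,\qquad\sup_{y>0}(\ell_k(y)-y)\to1 .
\end{equation}
For large $n$ we have $b_0<1$, so $\ell_0(y_0)=1$ for some $y_0\in(b_0,a_0)$. Put $y_k=a_k$ for $k\ge1$, and define $q_k\in(0,1)$ by
\[
\log y_k=q_k\log a_{k+1}+(1-q_k)\log b_k .
\]
Take an arc $\Gamma_k$ with $m(\Gamma_k)=q_k$. There is an outer function $\phi_k$ with $\phi_k(0)=1$ such that $y_k|\phi_k|^2$ equals $a_{k+1}$ on $\Gamma_k$ and $b_k$ on the rest of $\T$. (At the two endpoints assign any values of the required modulus.)

Use coordinates $(\xi,\zeta_0,\dots,\zeta_n)$ on $\T^{n+2}$. Let $\tau$ be the first $k<n$ with $\zeta_k\notin\Gamma_k$, and let $\tau=n$ if there is none. Define
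\[
G=\sqrt{y_0}\,\xi\prod_{k\le\min(\tau,n-1)}\phi_k(\zeta_k)+\chi_{\{\tau=n\}}\zeta_n .
\]
Telescoping the product shows that $G$ is analytic with mean zero. On $\{\tau\ge k\}$, the factors preceding $\phi_k$ have a product of squared modulus $y_k$. If $\tau=k<n$, then $|G|^2=b_k$.

We estimate $[G]_2$. Fix the coordinates before $\zeta_k$ in such a way that $\tau\ge k$. We claim that the mean of $|G|^2$ over the remaining ones is $a_k+1$ if $k\ge1$, and $1$ if $k=0$. This is clear for $k=n$, and it follows by downward induction from
\[
q_k(a_{k+1}+1)+(1-q_k)b_k=q_k\ell_k(a_{k+1})+(1-q_k)\ell_k(b_k)=\ell_k(y_k).
\]
Now give $\zeta_k$, $k<n$, the distribution $P_wds$. The mean of $G$ has squared modulus $y=y_k|\phi_k(w)|^2$, and
\[
\log y=q\log a_{k+1}+(1-q)\log b_k,\qquad q=\int_{\Gamma_k}P_w\,ds .
\]
The same computation shows that $|G|^2$ has mean $\ell_k(y)$, so the variance in this state is $\ell_k(y)-y$. States at $\xi$ or $\zeta_n$ give variance at most $1$, and states at $\zeta_k$ with $\tau<k$ give variance $0$. By \eqref{secant}, $[G]_2\le1+o(1)$.

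It remains to find the distribution. We have $q_0=(1-b_0)/(a_1+1-b_0)$, which tends to $cT_*(\beta)$ by \eqref{atom}. For $k\ge1$ we have $1/q_k=1+\eta/\log(a_k/b_k)$. Comparing $\sum\log q_k$ with Riemann sums for \eqref{dlog} gives
\[
\mathbb P(\tau\ge k)=q_0\cdots q_{k-1}=c\,T_*(B(a_k))+o(1)
\]
uniformly for $1\le k\le n$. So $|G|^2\to Y_\beta$ in distribution as $n\to\infty$ and then $\lambda\to\infty$. Apply Lemma \ref{transfer}, take a diagonal sequence, and divide by suitable constants tending to $1$.
\end{proof}

\section{Theorem \ref{JN}: the sharp John-Nirenberg inequality}

Fix $0<\epsilon<\sqrt2$ and put
\[
\Psi(y)=e^{\epsilon\sqrt y},\qquad\omega(y)=(y\Psi'(y))'=\frac\epsilon4\Big(\epsilon+\frac1{\sqrt y}\Big)e^{\epsilon\sqrt y}.
\]
The function $\Psi''$ is negative on $(0,\epsilon^{-2})$ and positive beyond, and $\Psi'(0+)=\infty$. The derivative $\omega'$ has the sign of $\epsilon^2y+\epsilon\sqrt y-1$, so it too is first negative and then positive. For $0<\beta\le1$ define
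\[
M(\beta)=\frac{\int_\beta^\infty\Psi'T_*\,dy}{\int_\beta^\infty T_*\,dy},\qquad V(\beta)=\Psi(\beta)+(1-\beta)M(\beta).
\]
By Lemma \ref{model}, $M$ is continuous and bounded. Since $T_*\,dy=-dQ$ and $Q'=r^2Q$, the expression maximized in Theorem \ref{JN} is $V(r(x)^2)$.

\begin{lemma}\label{upper}
There is $\beta\in(0,1]$, depending only on $\epsilon$, such that $\E e^{\epsilon|F|}\le V(\beta)$ whenever $F(0)=0$ and $\|F\|_{BMO_2}\le1$.
\end{lemma}

\begin{proof}
If $M(1)\le\Psi'(1)$, take $\beta=1$. Otherwise take $\beta\in(0,1)$ with $M(\beta)=\Psi'(\beta)$. In both cases
\[
M(\beta)\le\Psi'(\beta),\qquad V(\beta)=\Psi(\beta)+(1-\beta)\Psi'(\beta).
\]
As $M(\beta)$ is an average of $\Psi'$ over $(\beta,\infty)$, the inequality forces $\beta<\epsilon^{-2}$. Hence
\[
R(y)=\Psi(y)-\Psi(\beta)-\Psi'(\beta)(y-\beta)
\]
is nonpositive on $[0,\beta]$. We may assume that $Y=|F|^2$ is bounded. Since $\E Y\le1$, it suffices to prove $\E[R(Y)\chi_{\{Y>\beta\}}]\le0$.

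We have $R(\beta)=R'(\beta)=0$ and $(yR')'=\omega-\Psi'(\beta)$. So for $Y>\beta$,
\[
R(Y)=\int_\beta^Y(\omega(y)-\Psi'(\beta))\log\frac Yy\,dy .
\]
Taking expectations and integrating by parts,
\begin{equation}\label{parts}
\E[R(Y)\chi_{\{Y>\beta\}}]=\beta\Psi''(\beta)L(\beta)+\int_\beta^\infty\omega'L\,dy .
\end{equation}
This identity also holds for $Y_*$, by the decay in Lemma \ref{model}. Let
\[
K(y)=\beta\Psi''(\beta)L_*(\beta)+\int_\beta^y\omega'L_*\,dt .
\]
Then $K(\beta)<0$, and \eqref{parts} for $Y_*$ gives
\[
K(\infty)=\int_\beta^\infty R'T_*\,dy=(M(\beta)-\Psi'(\beta))\int_\beta^\infty T_*\,dy\le0 .
\]
Since $K'$ can change sign only from negative to positive, $K\le0$ on $[\beta,\infty)$. By Lemma \ref{key}, $\theta=L/L_*$ is nonincreasing, and it vanishes for large $y$. The right side of \eqref{parts} is therefore
\[
K(\beta)\theta(\beta)+\int_\beta^\infty K'\theta\,dy=-\int_\beta^\infty K\theta'\,dy\le0 .\qedhere
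\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{JN}]
For any $\beta\in(0,1)$, the polynomials of Lemma \ref{example} satisfy
\begin{equation}\label{lower}
\liminf\E e^{\epsilon|F_j|}\ge\E\Psi(Y_\beta)=\Psi(\beta)+c\int_\beta^\infty\Psi'T_*\,dy=V(\beta).
\end{equation}
The function $F(\zeta)=\zeta$ gives the value $V(1)$. Together with Lemma \ref{upper}, this shows that $V$ attains its maximum $J(\epsilon)$ and that $J(\epsilon)$ is the best bound.

For the last statement we use Baire's theorem. The set
\[
\mathcal B=\{F\in H^2:F(0)=0,\ \|F\|_{BMO_2}\le1\}
\]
is closed in $H^2$. By Fatou's lemma, so is each $\mathcal B_n=\{F\in\mathcal B:\E e^{\sqrt2|F|}\le n\}$. The polynomials in $\mathcal B$ of Garsia norm less than $1$ are dense in $\mathcal B$. Let $F,H$ be two of them, let $\Gamma$ be an arc with $0<m(\Gamma)<1-\|F\|_{BMO_2}^2$, and put
\[
G=F(\zeta_1)+\chi_\Gamma(\zeta_2)H(\zeta_3).
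\]
Then $G$ is analytic, and
\[
[G]_2^2\le\max\big(\|F\|_{BMO_2}^2+m(\Gamma),\ \|H\|_{BMO_2}^2\big)<1 .
\]
Also,
\[
\E|G-F(\zeta_1)|^2\le m(\Gamma),\qquad\E e^{\sqrt2|G|}\ge m(\Gamma)e^{-\sqrt2\|F\|_\infty}\E e^{\sqrt2|H|}.
\]
The integral in \eqref{lower} diverges when $\epsilon=\sqrt2$, so for fixed $F$ and $\Gamma$ we can make the last quantity as large as we like. By Lemma \ref{transfer}, $F$ is an $H^2$ limit of elements of $\mathcal B\setminus\mathcal B_n$. Thus each $\mathcal B_n$ is nowhere dense in $\mathcal B$, and some element of $\mathcal B$ lies in none of them. Its norm is $1$ by the first part of the theorem.
\end{proof}

\begin{remark}
The proof gives $J(\epsilon)=e^\epsilon$ when $M(1)\le\Psi'(1)$, that is, when $\int_0^1re^{\epsilon(r-1)}Q\,dt\le Q(1)$. Equality here defines $\epsilon_0$. As $\epsilon\nearrow\sqrt2$, Lemma \ref{model} shows that $M(\beta)$ is comparable, uniformly in $\beta$, to $\int_0^\infty r^{1/3}e^{-(\sqrt2-\epsilon)r}dr$. This gives the order $(\sqrt2-\epsilon)^{-4/3}$ for $J(\epsilon)$.
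\end{remark}

\section{Theorem \ref{Lp}: moments and norm comparison for BMOA}

\begin{proof}[Proof of Theorem \ref{Lp}]
Let $\|F\|_{BMO_2}=1$, $F(0)=0$, $Y=|F|^2$ and $q=p/2$. The probability densities $N/\E Y$ and $N_*$ have tails $L/\E Y\le L_*$, by Lemma \ref{key}. The function $y^{q-1}$ increases if $q\ge1$ and decreases if $q\le1$. So \eqref{fubini} gives $\E Y^q\le\E Y\cdot\E Y_*^q$ in the first case and the reverse in the second. By \eqref{ab},
\[
\E Y_*^q=q^2\int_0^\infty b^{q-1}\,hQ\,\frac{xb}h\,dx=\gamma_p .
\]
This proves the two inequalities. Taking suprema over $z$ gives the bound on $\|F\|_{BMO_p}$ and, for $p=1$, the bound $C_A\le1/\gamma_1$.

We now know that the polynomials of Lemma \ref{example} are bounded in every $L^p$, so their moments converge. Thus $\E|F_j|^2\to1$, $\|F_j\|_{BMO_2}\to1$, and $\E|F_j|^p\to\E Y_\beta^q$. As $\beta\to0$ we have $c\to1$ and $\E Y_\beta^q\to\gamma_p$. This proves the sharpness statements.

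Finally we bound $C_A$ from below. Use coordinates $\zeta_1,\xi_1,\zeta_2,\xi_2,\dots$, and let $\tau$ be the first $k$ for which $\xi_k$ lies in a fixed arc of measure $\delta$. Put $Z_k=\zeta_1+\dots+\zeta_k$ and $G=Z_{\min(\tau,n)}$, an analytic function on $\T^{2n}$. In any state, $G$ minus its mean is the sum of a term of modulus at most $2$ and a term which is either zero or a copy of some $Z_{\min(\tau,l)}$. Since $\E|Z_k|$ increases with $k$,
\[
[G]_1\le2+\E|Z_\tau|,\qquad\text{while}\qquad\lim_{n\to\infty}\E|G|^2=\E\tau=1/\delta .
\]
The central limit theorem gives $\E|Z_k|\sim\frac12\sqrt{\pi k}$, and $\E\sqrt\tau\sim\frac12\sqrt{\pi/\delta}$ as $\delta\to0$. Hence $\E|Z_\tau|\sim\frac\pi4\delta^{-1/2}$, and Lemma \ref{transfer} yields $C_A\ge4/\pi$.
\end{proof}

\section{Theorems \ref{real} and \ref{CR}: norm comparison for real BMO}\label{sec:real}

In this section $a$ and $b$ are independent variables. For $k\ge1$ we have $k<\log(1/t_k)<k+1$, and $kt^{1-1/k}\le(k+1)t^{1-1/(k+1)}$ exactly when $t\ge t_k$. It follows that
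\begin{equation}\label{Lambda}
\Lambda(t):=\int_0^t\varphi=\min_{k\ge1}kt^{1-1/k}\qquad(0<t\le3/4).
\end{equation}
Also $\Lambda(1-t)=\Lambda(t)$, and $\Lambda=1$ on $[1/4,3/4]$. So $\Lambda$ is concave and $\varphi$ is nonincreasing, with $\varphi\ge2$ on $(0,1/4]$. Let
\[
D_*(a)=\int_0^1(\varphi-a)_+\,dt=\max_t(\Lambda(t)-at).
\]
Then $D_*(a)=1-a/4$ for $0\le a\le2$. Maximizing $(k+1)t^{k/(k+1)}-at$ over $t>0$ gives
\begin{equation}\label{Dstar}
D_*(a)\le(k/a)^k\qquad(a>0,\ k\ge1).
\end{equation}

\begin{lemma}\label{phi}
We have $\|\varphi\|_*=2$, and $(a-b)D_*(a)\le D_*(b)$ for $0\le b\le a$.
\end{lemma}

\begin{proof}
Given $a\ge0$, choose $t\in(0,1]$ with $\Lambda(t)=at$. We claim that $D_*(a)\le t$. If $t\le3/4$, then $a=kt^{-1/k}$ for some $k$, and \eqref{Dstar} applies. If $t>3/4$, then $a\ge\Lambda(1-t)\ge4(1-t)$ by concavity, so $D_*(a)\le D_*(4(1-t))=t$. The claim gives
\[
D_*(b)\ge\Lambda(t)-bt=(a-b)t\ge(a-b)D_*(a).
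\]

Now let $I$ be an interval on which $\varphi$ is not almost everywhere constant. By symmetry we may assume $a=\varphi_I\ge0$. The concave function $\psi(s)=\Lambda(s)-as$ vanishes at $0$ and $t$ and has maximum $D_*(a)$. It takes a common value $\kappa\in[0,D_*(a))$ at the ends of $I$. By concavity,
\[
|I|\ge t\Big(1-\frac\kappa{D_*(a)}\Big)\ge D_*(a)-\kappa=\int_I(\varphi-a)_+ .
\]
So the mean oscillation on $I$ is at most $2$. Equality holds for $I=(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
In either setting assume $\E u=0$. Applying Lemma \ref{keyreal} in $k$ steps of length $a/k$ gives $D(a)\le(k/a)^k$. Let $u^\downarrow$ be the nonincreasing function on $(0,1)$ with the same distribution as $u$. Taking $a=kt^{-1/(k+1)}$,
\[
\int_0^tu^\downarrow\le at+D(a)\le(k+1)t^{k/(k+1)} .
\]
This also holds for $k=0$, since $D(0)\le1$. By \eqref{Lambda}, $\int_0^tu^\downarrow\le\Lambda(t)$ for $t\le1/2$. For $t\ge1/2$,
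\[
\int_0^tu^\downarrow=\int_0^{1-t}(-u)^\downarrow\le\Lambda(1-t)=\Lambda(t).
\]
Thus $\int_0^tu^\downarrow\le\int_0^t\varphi$ for all $t$, with equality at $t=1$. By the Hardy-Littlewood-P\'olya majorization theorem, $\E\Phi(u)\le\int_0^1\Phi(\varphi)$ for convex $\Phi$. Lemma \ref{phi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CR}]
The upper bound is Theorem \ref{real} with $\Phi(s)=s^2$.

For the lower bound take $0=s_{-1}<s_0<\dots<s_n=1/4$. Let $c_j$ be the average of $\varphi$ on $I_j=(s_{j-1},s_j)$, and let $X$ take the value $c_j$ with probability $4|I_j|$. Then $X\ge2$ and $\E X=4$. Put $G=\pm(X-2)$, with an independent fair sign. We realize $G$ on $\T^{n+1}$ by letting each coordinate make one decision, according to whether it lies in an arc of suitable length. The first coordinate decides the sign. The next decides whether $X=c_n$. If not, the next decides whether $X=c_{n-1}$, and so on.

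In a state at the first coordinate, the sign is positive with some probability $\theta$, and by symmetry we may assume $\theta\ge1/2$. The mean of $G$ is $a=4\theta-2\ge0$. By Jensen's inequality and \eqref{Dstar}, half the mean oscillation is
\[
\theta\,\E(X-2-a)_+\le4\theta D_*(4\theta)\le1 .
\]

In a later state, either $G$ is constant, or the sign is fixed and the decision concerns some $c_j$ with $j\ge1$. In that case $X=c_j$ with some probability $1-\theta$, and $X=c_i$ with probability $\theta|I_i|/s_{j-1}$ for $i<j$. Put $A_j=\int_0^{s_{j-1}}(\varphi-c_j)$. The mean of $X$ is $a=c_j+\theta A_j/s_{j-1}$. By Lemma \ref{phi}, half the mean oscillation is at most
\[
\frac\theta{s_{j-1}}D_*(a)=\frac{(a-c_j)D_*(a)}{A_j}\le\frac{D_*(c_j)}{A_j}\le1+\frac{\varphi(s_0)|I_j|}{\int_0^{s_0}(\varphi-\varphi(s_0))}.
\]

Refine the partition of $[s_0,1/4]$ and then let $s_0\to0$. We obtain $[G]_1\le2+o(1)$, while
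\[
\E G^2\to4\int_0^{1/4}(\varphi-2)^2\,dt=4(S-3).
\]
Lemma \ref{transfer} now gives $C_R\ge\sqrt{S-3}$.
\end{proof}

\end{document}
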